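\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cR{{\mathcal R}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\Err{{\rm Err}}
\newcommand\bd{{\bar\delta}}

\title{Hard edge tails to all orders,\\ uniformly in the parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_{\min}$ be the smallest point of the $(\beta,a)$-Laguerre ensemble of size $n$, and $\Lambda$ the limit in law of $n\lambda_{\min}$. Ram\'irez, Rider and Zeitouni found the asymptotics of $P(\Lambda>\lambda)$ up to a constant factor, which Liu and Zhang have recently identified. We prove the complete expansion in powers of $\lambda^{-1/2}$ for all $\beta>0$ and $a>-1$. The remainder obeys a factorial bound, so a suitable truncation leaves an exponentially small error. This follows from an expansion of $P(\lambda_{\min}>s)$ at finite $n$ whose error bound involves only an absolute constant, independent of $n$, $\beta$, $a$, $s$ and the order. For fixed $\beta$, and $a$ bounded away from $-1$, three explicit terms give the probability to within a factor $1+o(1)$ along every sequence $(n,a,s)$ for which it tends to zero.
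\end{abstract}

\section{Introduction}

To make the smallest singular value of a random matrix unusually large, one has to push many singular values at once. The cost of doing so has been studied separately for nearly square matrices (the hard edge), for rectangular ones (the soft edge), and on the scale of large deviations. We give one formula, accurate to all orders, which covers these regimes and the transitions between them.

\medskip

For $\beta>0$ and $a>-1$, the $(\beta,a)$-Laguerre ensemble is the law on $(\RR_+)^n$ with density
\begin{equation}\label{density}
 \frac1{Z_{n,\gamma}}\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^n\lambda_i^{\gamma}e^{-\frac\beta2\lambda_i},\qquad \gamma=\frac\beta2(a+1)-1 .
\end{equation}
By \cite{RR}, $n\lambda_{\min}$ converges in law to a variable $\Lambda=\Lambda(\beta,a)$. (In this normalization $P(\Lambda>\lambda)=e^{-\beta\lambda/2}$ when $\gamma=0$.) We abbreviate
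$$
 \theta=\frac\beta2,\qquad \kappa=\frac2\beta,\qquad A=\kappa\gamma>-\kappa,\qquad h=1+\kappa,\qquad \omega=\frac{\theta+\kappa-3}{12},
$$
and define $\cE(\lambda)$ by
\begin{equation}\label{Edef}
 P(\Lambda>\lambda)={\mathfrak e}(\beta,a)\,e^{-\frac\beta2\lambda+2\gamma\sqrt\lambda}\,\lambda^{-\frac{\gamma(\gamma+1-\beta/2)}{2\beta}}\,e^{\cE(\lambda)},
\end{equation}
where
\begin{equation}\label{const}
 \log{\mathfrak e}(\beta,a)=\cB(A)-\cB(0)-\frac A2\Big(\log2\pi+\gamma\log\beta+(1-\theta)\log\frac\beta4\Big).
\end{equation}
Here $\cB$ is the Barnes-type solution of $\cB(x+1)-\cB(x)=\log\Gamma(1+\theta x)$ specified in (\ref{Bdef}). The theorem of Ram\'irez, Rider and Zeitouni \cite{RRZ} says that, for fixed $\beta$ and $a$, $\cE(\lambda)$ has a finite limit as $\lambda\uparrow\infty$. Liu and Zhang \cite{LZ} identified the constant and obtained the rate $O(\lambda^{-1/2})$. Our first result is the following.

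\begin{theorem}\label{hard}
There is an absolute constant $C$ such that the following hold for all $\beta>0$, $a>-1$ and $\lambda>0$.

{\rm (i)} There are polynomials ${\mathfrak c}_j\in{\mathbb Q}[A,\kappa]$, given by (\ref{cj}), such that for every integer $L\ge2$ with $\sqrt\lambda\ge C(hL+|A|)$,
$$
 \Big|\cE(\lambda)-\gamma\sum_{j=1}^{L-1}{\mathfrak c}_j\lambda^{-j/2}\Big|\le h|\gamma|\left(\frac{C(hL+|A|)}{\sqrt\lambda}\right)^{L}.
$$
The first is ${\mathfrak c}_1=-\frac1{16}\big((\kappa-1)A+3\kappa^2-7\kappa+3\big)$.

{\rm (ii)} Suppose $\delta_\infty:=1-A/(2\sqrt\lambda)>0$, and put $N_\infty=2\sqrt\lambda\,\min(\delta_\infty,1)^{3/2}$. For every integer $K\ge3$ with $N_\infty\ge ChK$,
$$
 \Big|\cE(\lambda)-\sum_{k=1}^{K-1}\cF_k(\lambda)\Big|\le\beta|1-\delta_\infty|\,N_\infty^2\left(\frac{ChK}{N_\infty}\right)^K .
$$
Here $\cF_k$ is given by (\ref{cFk}) for $k\ge3$, and
\begin{align*}
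 \cF_1&=(1-\theta)\Big(\sqrt\lambda\,(1-\sqrt{\delta_\infty})^2+A\log\frac{1+\sqrt{\delta_\infty}}2\Big),\\
 \cF_2&=\frac{3\omega}2\log\delta_\infty+(\theta+\kappa-2)\log\frac{1+\sqrt{\delta_\infty}}2 .
\end{align*}
\end{theorem}

For fixed $\beta$ and $a$, taking $L$ to be a small multiple of $\sqrt\lambda/h$ in (i) leaves an error exponentially small in $\sqrt\lambda$. Factorial growth cannot be avoided in general: for $\beta=2$, $a=1$ one has $P(\Lambda>\lambda)=e^{-\lambda}I_0(2\sqrt\lambda)$ \cite{F1}, and the asymptotic series of $I_0$ diverges factorially. Part (ii) allows $a$ to grow with $\lambda$, all the way to the hard-to-soft transition at $A=2\sqrt\lambda$.

\medskip

Both parts come from a statement about $P_n(s)=P(\lambda_{\min}>s)$ at finite $n$. For $s>0$ let $\rho>1$ be the unique solution of
\begin{equation}\label{rho}
 s(\rho^2-1)=4n+2A(1-\rho^{-1}),
\end{equation}
and set $b=\rho^2-1$ and $\delta=1-A/(s\rho)$. If $\delta>0$ put
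$$
 v=\sqrt{1+b/\delta},\qquad \bd=\min(\delta,1),\qquad N=s\,\bd^{3/2}(\bd+b)^{1/2},
$$
and if $\delta\le0$ put $N=0$. The large parameter of the problem is $N$. For fixed $n$ it grows like $s$, and at $s=\lambda/n$ it tends to $N_\infty$. For $A>0$ it vanishes like $(s-s_c)^{3/2}$ at the Marchenko--Pastur edge $s_c=(\sqrt{n+A}-\sqrt n)^2$. Define
\begin{align}
 \cZ_n&=\theta^{n\gamma}\prod_{j=0}^{n-1}\frac{\Gamma(1+\theta j)}{\Gamma(1+\gamma+\theta j)},\nonumber\\
 F_0&=\theta\Big[-ns+nA\log\frac{s(1+\rho)^2}4+\frac{A^2}2\log\frac{(1+\rho)^2}{4\rho}+n^2\log\frac{sb}{4n}\label{F0}\\
 &\qquad\quad-A(n+A)\frac{\rho-1}{\rho+1}+\frac{A(A-n)}2(1-\rho^{-1})+\frac{A^2}8(1-\rho^{-1})^2\Big],\nonumber\\
 F_1&=\frac{\theta-1}2\Big[s\delta(v-\rho)+2n\log\frac{\delta(v+1)^2}{(\rho+1)^2}+A\log\frac{4\rho(v+1)^2}{(v+\rho)^2(\rho+1)^2}\Big],\label{F1}\\
 F_2&=\omega\log\Big[\Big(\frac{sb\delta}{4n}\Big)^2\frac v\rho\Big]+(\theta+\kappa-2)\log\frac{v+\rho}{2v}.\label{F2}
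\end{align}
The further terms $F_3,F_4,\dots$ are given by (\ref{rec}) and (\ref{Fk}).

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $n\ge1$, $\beta>0$, $a>-1$, $s>0$ and all integers $K\ge3$ with $N\ge ChK$,
$$
 \log P_n(s)=\log\cZ_n+\sum_{k=0}^{K-1}F_k(s)+\Err_K(s),
$$
where
\begin{equation}\label{mainbound}
 |F_K|+|\Err_K|+\bd\,\Big|s\frac{d}{ds}\Err_K\Big|\le\beta|1-\delta|\,N^2\left(\frac{ChK}N\right)^K .
\end{equation}
\end{theorem}

The bound on the derivative gives an expansion of the density of $\lambda_{\min}$ as well. For fixed $\beta$, the requirement that $N$ be large excludes no part of the tail.

\begin{theorem}\label{whole}
Fix $\beta>0$ and $a_0>-1$. Along any sequence $(n,a,s)$ with $a\ge a_0$ and $P_n(s)\to0$, one has $N\to\infty$, and therefore
$$
 P_n(s)=\cZ_n\,e^{F_0+F_1+F_2}\,(1+o(1)).
$$
\end{theorem}

At $\beta=2$, the leading factors in (\ref{Edef}) and a conjecture for the constant are due to Tracy and Widom \cite{TW}, whose Painlev\'e equation also generates further terms. The constant was proved in \cite{Eh} for $|a|<1$ and in \cite{DKV} for all $a$. Coulomb gas predictions go back to \cite{CM}, and to \cite{KP} for the large deviation rate. Forrester \cite{F1,F2} treated integer $\gamma\ge0$ and conjectured the general constant.

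The closest work is \cite{LZ}, which proves that conjecture for fixed $\beta$ and $a$. The constant (\ref{const}) is therefore not new, although our proof of it is independent. That paper also treats gaps containing a fixed number of points, which we do not. For the Gaussian ensemble and the Tracy--Widom law, Duan \cite{Du} obtains expansions to every fixed order at fixed $\beta$. Xu \cite{Xu} gives uniform gap asymptotics for the circular ensemble through the constant term, and the $1/n$ expansion away from criticality is due to Borot and Guionnet \cite{BG}. What is new here is the hard edge expansion beyond the constant for general $(\beta,a)$, the factorial control of the remainder, and the uniformity in $n$, $a$ and $\beta$.

\medskip

These recent works analyze loop equations for a random resolvent. Our main observation is that a single averaged characteristic polynomial determines $P_n$, solves a closed parabolic equation, and has only real zeros. The last property supplies all the a priori information that we need, so no probabilistic estimate enters.

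Several ingredients are borrowed. The parabolic equation is a generating function form of the known recurrences for Selberg correlation integrals; see \cite{FR,Ku}. The persistence of real zeros is modelled on the classical fact for the backward heat flow. Our approximate solution is in the spirit of the successive corrections to the drift in \cite{VV,RRZ}, and its constants of integration are fixed at the zero of the linearized coefficient, as is done for loop equations in \cite{Du}. Recovering a constant by integrating from the far end at finite $n$ is an idea of \cite{DIK}, also used in \cite{Du,LZ,Xu}.

\medskip

Section 2 introduces the polynomial. Theorem \ref{main} is proved in sections 3 and 4, and Theorems \ref{hard} and \ref{whole} in section 5.

\section{Polynomial description for $\lambda_{\min}$}

From now on $t=\log s$, a dot denotes $\partial_t$ at fixed $y$, and a prime denotes $\partial_y$. The letter $C$ stands for absolute constants which may change from line to line, and $\asymp$ means comparable up to such constants. Define
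$$
 G(y,s)=\int_{(\RR_+)^n}\prod_{i=1}^n(\mu_i+sy)(\mu_i+s)^{\gamma-1}e^{-\theta\mu_i}\prod_{i<j}|\mu_i-\mu_j|^\beta\,d\mu,\qquad V=\frac{G'}G .
$$
This $G$ is a polynomial of degree $n$ in $y$, with positive coefficients which are smooth in $s>0$. The shift $\lambda_i=\mu_i+s$ gives $P_n(s)=e^{-\theta ns}G(1,s)/Z_{n,\gamma}$. The Laguerre form of Selberg's integral \cite[Chapter 4]{F3} gives $Z_{n,0}/Z_{n,\gamma}=\cZ_n$. By differentiation and by dominated convergence, respectively,
\begin{equation}\label{link}
 \partial_t\log P_n=-\theta ns+\gamma V(1,s),\qquad \lim_{s\uparrow\infty}\big(\log P_n+\theta ns-n\gamma\log s\big)=\log\cZ_n .
\end{equation}

\begin{proposition}\label{poly}
With $B(y)=y(s(1-y)-A)$,
\begin{equation}\label{pde}
 -\kappa\dot G=y(1-y)G''+\big(B+\kappa(1-y)\big)G'-ns(1-y)G .
\end{equation}
For every $s>0$ the zeros of $G(\cdot,s)$ are real, simple and negative.
\end{proposition}

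\begin{proof}
Take $0<y<1$, and write $z_i=(\mu_i+sy)^{-1}$ and $\zeta_i=(\mu_i+s)^{-1}$. Let $\langle\cdot\rangle$ denote integration against the integrand of $G$. Then
$$
 G'=s\Big\langle\sum z_i\Big\rangle,\qquad G''=s^2\Big\langle\sum_{i\ne j}z_iz_j\Big\rangle,\qquad \dot G=yG'+(\gamma-1)s\Big\langle\sum\zeta_i\Big\rangle .
$$
Integrate by parts along the vector field $\sum_i\mu_iz_i\partial_{\mu_i}$. There are no boundary terms, and the singularities $|\mu_i-\mu_j|^{\beta-1}$ are integrable. Using $\mu_iz_i=1-syz_i$ and $\mu_iz_i\zeta_i=(\zeta_i-yz_i)/(1-y)$, we get
$$
 \Big\langle(1+\theta sy)\sum z_i+\theta sy\sum_{i\ne j}z_iz_j-\theta n+\frac{\gamma-1}{1-y}\sum(\zeta_i-yz_i)\Big\rangle=0 .
$$
Multiplying by $\kappa s(1-y)$ gives (\ref{pde}), which is an identity between polynomials in $y$.

When $\gamma=1$ we have $G(y,s)=\ell(sy)$ for a polynomial $\ell$ independent of $s$, and (\ref{pde}) reads $x\ell_{xx}+(\kappa+x)\ell_x=n\ell$. So $\ell(x)$ is a multiple of the Laguerre polynomial $L_n^{(\kappa-1)}(-x)$, and has $n$ simple real zeros. For general $\gamma$, $s^{-n(\gamma-1)}G(x/s,s)\to\ell(x)$ as $s\uparrow\infty$. Hence the zeros of $G$ are real and simple for large $s$.

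Let $(s_1,\infty)$ be the maximal half-line on which this is so, and suppose $s_1>0$. Call the zeros $-x_i$. Since the coefficients of $G$ are positive and continuous, the $x_i$ stay in a compact subset of $(0,\infty)$ as $s\downarrow s_1$. Evaluating (\ref{pde}) at a zero gives
$$
 -\kappa\dot x_i=2x_i(1+x_i)\sum_{j\ne i}\frac1{x_i-x_j}+H(x_i),\qquad H(x)=B(-x)+\kappa(1+x).
$$
Therefore
$$
 -\kappa\,\partial_t\sum_{i<j}\log|x_i-x_j|=2\sum_ix_i(1+x_i)\Big(\sum_{j\ne i}\frac1{x_i-x_j}\Big)^2+\sum_{i<j}\frac{H(x_i)-H(x_j)}{x_i-x_j}.
$$
The right side is bounded below as $s\downarrow s_1$, and hence so is $\sum\log|x_i-x_j|$. The zeros are thus real and simple at $s_1$, and so also near $s_1$. This contradicts maximality.
\end{proof}

We use the proposition through two consequences. The first is the equation
\begin{equation}\label{burgers}
 \kappa\dot V+Q[V]'=0,\qquad Q[V]=y(1-y)(V'+V^2)+\big(B+\kappa(1-y)\big)V-ns(1-y).
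\end{equation}
For the second, note that $V'=-\sum(y+x_i)^{-2}$, and that ${\rm Re}\,e^\xi\ge\frac12$ for complex $|\xi|\le\frac12$. It follows that
\begin{equation}\label{harnack}
 |V'(ye^\xi)|\le4|V'(y)|\qquad\mbox{for }y>0,\ |\xi|\le\tfrac12 .
\end{equation}

\section{Approximate solution}

We first record how the parameters move with $s$. For $A\le0$ the two sides of (\ref{rho}) are monotone in $\rho$ in opposite directions, so $\rho$ is unique, and $\delta\ge1$. For $A>0$, (\ref{rho}) says that $s\rho=4n\rho/(\rho^2-1)+2A/(\rho+1)$. Then $s$ and $s\rho$ decrease from $\infty$ to $0$ as $\rho$ increases, so $\rho$ is again unique, and $\delta>0$ exactly when $s>s_c$.

We work where $\delta>0$, and put $p=b/(b+\delta)\in(0,1)$ and $q=(1-\delta)/\delta$. From (\ref{rho}),
\begin{equation}\label{nA}
 A=s\rho(1-\delta),\qquad 4n=s(\rho-1)(\rho-1+2\delta),
\end{equation}
\begin{equation}\label{flow}
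 \frac{\dot\rho}\rho=-\frac p2,\qquad \frac{\dot b}b=-\frac{1+b}{b+\delta}=-1-q(1-p),\qquad \frac{\dot\delta}\delta=q\Big(1-\frac p2\Big).
\end{equation}
Thus $\delta$ tends monotonically to $1$ as $s\uparrow\infty$. Also $\dot N/N$ equals $1-\frac p2$ if $A\le0$, and $1-\frac p2+\frac q2(4-4p+\frac32p^2)$ if $A>0$. In both cases
\begin{equation}\label{Ngrow}
 \dot N\ge\frac N{2\bd},\qquad\mbox{and so}\qquad\int_t^\infty N^{2-k}\,\frac{dt'}{\bd}\le2N(t)^{2-k}\quad\mbox{for }k\ge3 .
\end{equation}
Finally, $N\ge h$ implies $\delta<2$, because for $A<0$ we have $\delta=1+|A|/N$ and $|A|<\kappa$.

\medskip

We look for a formal solution $V_0+V_1+\cdots$ of (\ref{burgers}) in which $V_k$ is homogeneous of degree $1-k$ in $(s,n,A)$. The first three steps produce $F_0$, $F_1$ and $F_2$. The convenient variable is $u=\sqrt{1+b/y}$, which equals $\rho$ at $y=1$ and $v$ at $y=\delta$.

\medskip

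{\em Step 1} is the leading order. Set
\begin{equation}\label{V0}
 V_0=\frac{s(\rho-1)}2+\frac{sb(\delta-y)}{2y(u+\rho)}=\frac{s(\rho-1)}2+\frac{s\delta}2\,\frac{u^2-v^2}{u+\rho}.
\end{equation}
Since $b(1-y)=y(u^2-\rho^2)$, we find
\begin{equation}\label{speed}
 c:=2y(1-y)V_0+B=s(\delta-y)\,yu,\qquad c(1)=-A .
\end{equation}
The top degree part of $Q[V_0]$ is
$$
 Q_0=y(1-y)V_0^2+BV_0-ns(1-y)=\frac{c^2-B^2}{4y(1-y)}-ns(1-y).
$$
Here $(c^2-B^2)/y$ is a quadratic polynomial vanishing at $y=1$, and its leading coefficient is $4ns$ by (\ref{rho}). So $Q_0$ does not depend on $y$. Comparing $y=0$ with $y=1$ gives the second equality in
\begin{equation}\label{dF0}
 \dot F_0=-\theta ns+\gamma V_0(1)=-\tfrac14\theta s^2b\delta^2 .
\end{equation}
For the first, put $\tau=1/\rho$. Then
$$
 V_0(1)=n-\frac{1-\tau}{1+\tau}\Big(n+\frac A4(1-\tau)^2\Big),\qquad dt=\Big(\frac2{\tau(1-\tau^2)}-\frac A{2n+A(1-\tau)}\Big)d\tau,
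$$
and integration by partial fractions gives (\ref{F0}).

Differentiating $Q_0$ in $t$ shows that $c\,(\dot V_0+s/2)$ is a quadratic polynomial in $y$. It vanishes at $\delta$, so $yu\,(\dot V_0+s/2)$ is linear. As $y\to\infty$ we have $V_0=n/y+O(y^{-2})$, and so $\dot V_0=O(y^{-2})$. This determines the linear function, and we obtain
\begin{equation}\label{dots}
 \dot V_0=\frac s2\big((yu)'-1\big),\qquad \dot c=sy(1-y)\frac{u^2+1}{2u}.
\end{equation}

{\em Step 2} sets up the recursion and solves its first instance. For $k\ge1$ the terms of degree $2-k$ in (\ref{burgers}) give $\kappa\dot V_{k-1}+(cV_k+R_k)'=0$, where
$$
 R_k=(1-y)\Big(yV_{k-1}'+\kappa V_{k-1}+y\sum_{i=1}^{k-1}V_iV_{k-i}\Big).
$$
We take the one solution which is regular at $y=\delta$:
\begin{equation}\label{rec}
 c(y)V_k(y)=R_k(\delta)-R_k(y)-\kappa\int_\delta^y\dot V_{k-1}(z)\,dz .
\end{equation}
We claim that
\begin{equation}\label{V1}
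 V_1=S',\qquad S=\log(u+\rho)-\tfrac12\log u+(\kappa-1)\log(u+v).
\end{equation}
Indeed $cu'=-\frac{s\delta}2(u^2-v^2)$ and $y(1-y)u'=-(u^2-\rho^2)/(2u)$. Writing $\Delta=(u^2-v^2)(\frac1{u+\rho}-\frac1{2u})$, we get
$$
 cS'=-\frac{s\delta}2\big(\Delta+(\kappa-1)(u-v)\big),\qquad y(1-y)V_0'=-\frac{s\delta}2(u-\rho-\Delta).
$$
By (\ref{speed}) and (\ref{dots}), $(1-y)V_0+\int_\delta^y\dot V_0$ equals $s\delta u/2$ plus a constant. Hence $cS'+R_1+\kappa\int_\delta^y\dot V_0$ is constant in $y$, which proves (\ref{V1}). At $y=1$ we obtain the second equality in
\begin{equation}\label{dF1}
 \dot F_1=\frac{\theta-1}2\,s\delta(v-\rho)=\gamma V_1(1).
\end{equation}
For the first, substitute $\delta=(\rho^2-1)/(v^2-1)$ in (\ref{F1}) and regard $s,v,\rho$ as independent. The partial derivatives in $v$ and $\rho$ both vanish by (\ref{nA}), so only the explicit factor $s$ contributes.

\medskip

{\em Step 3} evaluates $V_2(1)$. By (\ref{rec}), $AV_2(1)=\kappa(\dot S(1)-\dot S(\delta))-R_2(\delta)$. From (\ref{flow}),
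\begin{equation}\label{flow2}
 \partial_t\log(v/\rho)=-pq(1-\tfrac34p),\qquad \partial_t\log(sb\delta)=\tfrac12pq,
\end{equation}
while $\partial_t\log(u/\rho)$ equals $0$ at $y=1$ and $-\frac12pq(1-p)$ at $y=\delta$. Put $\nu=\frac{v-\rho}{2(v+\rho)}$ and $\sigma=\nu+\frac{\kappa-1}2$. Using also $y\partial_y=-\frac12(1-u^{-2})u\partial_u$, we find
\begin{align*}
 \dot S(1)-\dot S(\delta)&=\tfrac12pq\big[(1-p)\sigma-(\kappa-1)\nu(2-\tfrac32p)\big],\\
 R_2(\delta)&=\tfrac12pq\big[(2-p-\kappa)\sigma+\tfrac12p(\sigma^2-\nu^2+\tfrac14\kappa)\big].
\end{align*}
Combining these and comparing with (\ref{flow2}) gives
\begin{equation}\label{dF2}
 \gamma V_2(1)=\tfrac34\omega p^2q+(\theta+\kappa-2)\frac\rho{v+\rho}\,pq(1-\tfrac34p)=\dot F_2 .
\end{equation}
As $s\uparrow\infty$ we have $\rho,v,\delta\to1$ and $sb\to4n$, and $s\delta(v-\rho)=sb(1-\delta)/(v+\rho)\to0$. Hence
\begin{equation}\label{atinf}
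 F_0+\theta ns-n\gamma\log s\to0,\qquad F_1\to0,\qquad F_2\to0 .
\end{equation}

{\em Step 4} bounds the remaining terms. Regard the $V_k$ as functions of four independent variables $(y,s,b,\delta)$, with the dot acting as the vector field $s\partial_s+\dot b\,\partial_b+\dot\delta\,\partial_\delta$ given by (\ref{flow}). Fix $s_0,b_0>0$ and $0<\delta_0\le2$, and let $N$ take its value at this point. For $0<\epsilon\le\frac12$ let $D_\epsilon$ be the complex domain on which each of $\log(s/s_0)$, $\log(b/b_0)$, $\log(\delta/\delta_0)$ has modulus less than $\epsilon$, and
$$
 {\rm dist}\big(\log y,\ [\log(\delta_0/2),\log2]\big)<\tfrac12+\epsilon .
$$
Put $W(y)=s_0|y|^{3/2}(|y|+b_0)^{1/2}$. On $D_{1/2}$,
\begin{equation}\label{weight}
 \delta_0/C\le|y|\le C,\qquad N(|y|/\delta_0)^{3/2}\le CW(y).
\end{equation}

\begin{lemma}\label{gevrey}
The $V_k$ are analytic on $D_{1/4}$. There $|y^2V_0'|\le CW(y)$, and
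$$
 |yV_k|\le N\Big(\frac{Chk}N\Big)^k\quad(k\ge1),\qquad |V_k|\le\frac{N^2}{\delta_0W(y)}\Big(\frac{Chk}N\Big)^k\quad(k\ge2).
$$
\end{lemma}

\begin{proof}
On $D_{1/2}$ the numbers $b/y$, $b/\delta$ and $b$ have positive real part. So $u,v,\rho$ are analytic, with arguments in $(-\frac\pi4,\frac\pi4)$, and the modulus of a sum of two of them is comparable to the sum of the moduli. In particular $|sy^2u|\asymp W(y)$ and $|c|\asymp W(y)|1-\delta/y|$.

The nonconstant term of (\ref{V0}) is at most $C|syu|$, and Cauchy's estimate gives the bound on $V_0'$. In the coordinates $\log y,\log s,\log b,\log\delta$, the first derivatives of $S$ are at most $Ch$, and the coefficients of the dot are at most $C/\delta_0$. Thus on $D_{1/2}$
\begin{equation}\label{V1bound}
 |yV_1|\le Ch,\qquad|\dot S|\le Ch/\delta_0 .
\end{equation}

Fix $K\ge2$ and let $\epsilon_k=\frac12-\frac k{4K}$. Put $M_1=h/N$ and, for $2\le k\le K$,
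$$
 M_k=N^{-2}\sup_{D_{\epsilon_k}}\delta_0W|V_k| .
$$
By (\ref{weight}) and (\ref{V1bound}), $|yV_k|\le CNM_k$ on $D_{\epsilon_k}$ for all $1\le k\le K$. In passing from $D_{\epsilon_{k-1}}$ to $D_{\epsilon_k}$, a derivative in a logarithmic coordinate costs a factor $CK$. So for $k\ge2$, on $D_{\epsilon_k}$,
$$
 |R_k|\le\frac C{\delta_0}\Big(hKNM_{k-1}+N^2\sum_{i=1}^{k-1}M_iM_{k-i}\Big),\qquad\Big|\int_\delta^y\dot V_{k-1}\Big|\le\frac{CKNM_{k-1}}{\delta_0}.
$$
For $k=2$ the second bound comes from (\ref{V1bound}). For $k\ge3$ we integrate along a segment in $\log y$, on which $\int|dy|/W\le C\delta_0/N$ by (\ref{weight}).

The right side of (\ref{rec}) vanishes at $y=\delta$, and dividing it by $1-\delta/y$ increases its supremum by at most a factor $C$. This is clear where $|\log(y/\delta)|\ge\frac14$. On the remaining disc, which lies in the domain, it follows from the maximum principle. Hence $V_k$ is analytic on $D_{\epsilon_k}$, and
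$$
 M_k\le C\Big(\frac{hK}NM_{k-1}+\sum_{i=1}^{k-1}M_iM_{k-i}\Big).
$$
Comparison with the Catalan recursion gives $M_k\le(ChK/N)^k$. Now take $k=K$.
\end{proof}

Since $W(1)=s\rho$ and $|\gamma|=\theta s\rho|1-\delta|$, the lemma shows that, for $N\ge h$,
\begin{equation}\label{Vk1}
 |\gamma V_k(1)|\le\frac{\theta|1-\delta|}{\bd}\,N^2\Big(\frac{Chk}N\Big)^k,\qquad k\ge2 .
\end{equation}
By (\ref{Ngrow}) we may therefore define
\begin{equation}\label{Fk}
 F_k(s)=-\gamma\int_s^\infty V_k(1,s')\frac{ds'}{s'},\qquad k\ge3 .
\end{equation}
As $|1-\delta|$ is nonincreasing, $F_K$ obeys the bound in (\ref{mainbound}).

\section{Error term}

If $A=0$ then $P_n=e^{-\theta ns}=e^{F_0}$ and all other terms vanish, so assume $A\ne0$. Fix $K\ge3$ and put $\varepsilon=\varepsilon(t)=hK/N$. Fix $t_0$ such that $\varepsilon(t_0)\le\varepsilon_*$, a small absolute constant to be chosen. Write $N_0,\varepsilon_0,\delta_0,\bd_0$ for the values at $t_0$. For $t\ge t_0$ set
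$$
 U=\sum_{k=0}^{K-1}V_k,\qquad \tilde U=U-V_0,\qquad E=V-U .
$$
By (\ref{rec}), the residual $\cR=\kappa\dot U+Q[U]'$ is
$$
 \cR=\kappa\dot V_{K-1}+\Big[(1-y)\Big(yV_{K-1}'+\kappa V_{K-1}+y\sum_{i,j<K,\ i+j\ge K}V_iV_j\Big)\Big]' .
$$
Apply Lemma \ref{gevrey}, centered at the current parameters, together with Cauchy's estimate and (\ref{weight}). For $\log y$ within $\frac12$ of $[\log(\delta/2),\log2]$ this gives
\begin{equation}\label{Ubounds}
 |y\tilde U|\le Ch,\qquad|y^2U'|\le CW(y),\qquad|\cR|\le\frac{N^2(C\varepsilon)^K}{\delta^{1/2}|y|^{3/2}} .
\end{equation}
By (\ref{burgers}), the error satisfies
\begin{equation}\label{erreq}
 \kappa\dot E+(cE)'=-\cG,\qquad \cG=\Big[(1-y)\big(yE'+yE^2+(\kappa+2y\tilde U)E\big)\Big]'+\cR .
\end{equation}

We study (\ref{erreq}) along the single characteristic
$$
 \kappa\,\frac{dy_t}{dt}=c(y_t,t),\qquad y_{t_0}=1 .
$$
It satisfies
\begin{equation}\label{trap}
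 \delta(t)/2\le y_t\le2\qquad\mbox{for all }t\ge t_0 .
\end{equation}
Indeed $c<0$ at $y=2$, while at $y=\delta/2$ we have $c\ge N/C>\kappa\ge\kappa\dot\delta$. Expand the error around the characteristic:
$$
 f(\xi,t)=yE(y,t)\big|_{y=y_te^\xi}=\sum_{j\ge0}f_j(t)\xi^j,\qquad|\xi|<\tfrac12 .
$$
In these terms
\begin{equation}\label{Gf}
 y\cG=\partial_\xi\Big[\frac{1-y}y\big(\partial_\xi f+f^2+(\kappa-1+2y\tilde U)f\big)\Big]+y\cR .
\end{equation}
The key estimate is the following; its proof closes the section.

\begin{lemma}\label{stable}
If $\varepsilon_*$ is small enough, then $|f_0|+|f_1|+|f_2|\le N(C\varepsilon)^K$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The point $y_t$ moves from $1$ towards $\delta(t)$, while $\delta(t)$ tends monotonically to $1$. So they first meet at a finite time $t_*$. On $[t_0,t_*]$ the path $y_t$ is monotone and lies between $1$ and $\delta_0$.

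The quantity $(cE)(y_t,t)$ equals $-AE(1,t_0)$ at $t_0$ and vanishes at $t_*$. By (\ref{erreq}) its differential is $\dot cE\,dt-\cG\,dy_t$. We bound the two terms.

By (\ref{dots}) we have $|\dot cE|\le|1-y_t|\,su\,|f_0|$, and $su\le CN/\bd^2$ by (\ref{trap}). Lemma \ref{stable} and (\ref{Ngrow}) then give
$$
 \int_{t_0}^{t_*}|\dot cE|\,dt\le\frac{|1-\delta_0|}{\bd_0}\int_{t_0}^\infty N^2(C\varepsilon)^K\frac{dt}{\bd}\le\frac{|1-\delta_0|}{\bd_0}N_0^2(C\varepsilon_0)^K .
$$
Next, $N^2\varepsilon^K$ decreases in $t$. So (\ref{Gf}), (\ref{Ubounds}) and Lemma \ref{stable} give
$$
 |\cG(y_t,t)|\le N_0^2(C\varepsilon_0)^K\,\bd_0^{-1/2}y_t^{-3/2}.
$$
Since $|\int_{\delta_0}^1y^{-3/2}dy|\le2|1-\delta_0|\bd_0^{-1/2}$, the integral of $|\cG|\,|dy_t|$ obeys the same bound as that of $|\dot cE|\,dt$.

By (\ref{link}), (\ref{dF0}), (\ref{dF1}), (\ref{dF2}) and (\ref{Fk}), we have $\partial_t\Err_K=\theta AE(1,t)$. As $t_0$ was arbitrary, we have shown that
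$$
 |\partial_t\Err_K|\le\frac{\theta|1-\delta|}{\bd}N^2(C\varepsilon)^K\qquad\mbox{whenever }\varepsilon\le\varepsilon_* .
$$
By (\ref{link}) and (\ref{atinf}), $\Err_K\to0$ as $s\uparrow\infty$. One more integration, using (\ref{Ngrow}), completes the proof of (\ref{mainbound}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{stable}]
The argument uses (\ref{trap}) but not the starting point of $y_t$, so it is enough to prove the bound at $t=t_0$. The idea is that transport damps the $j$th Taylor coefficient at a rate of order $jN$ or more, while the second order term acts on it with strength $j^2$. This controls the coefficients up to a small multiple of $N$, and (\ref{harnack}) takes care of the rest.

\medskip

{\em The equation for $f$.} Let
$$
 g=-y\,(c/y)'\big|_{y=y_t}=su\Big(y+\frac{b(\delta-y)}{2(y+b)}\Big)\Big|_{y=y_t},\qquad w=gy_t .
$$
By (\ref{trap}), $w\asymp W(y_t)$. Hence $w$ and $g$ are both at least $N/C$. Since $|c/y|\le Cg$ on the disc $|\xi|<\frac12$, we can write
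$$
 \frac{c(y)}y-\frac{c(y_t)}{y_t}=g\,(-\xi+\xi^2a_1),\qquad|a_1|\le C .
$$
Then (\ref{erreq}) and (\ref{Gf}) become
\begin{equation}\label{feq}
 -\frac\kappa g\,\partial_tf=\partial_\xi\Big[-\xi f+\xi^2a_1f+\frac1w\big(a_2\,\partial_\xi f+a_2f^2+ha_3f\big)\Big]+a_4 ,
\end{equation}
with $\partial_t$ now taken at fixed $\xi$. The $a_i$ are analytic in $|\xi|<\frac12$. By (\ref{Ubounds}) and (\ref{weight}), $|a_2|,|a_3|\le C$ and $|a_4|=|y\cR|/g\le N_0(C\varepsilon_0)^K$.

\medskip

{\em A truncated norm.} Let $0<\eta\le r\le\frac18$ be absolute constants, to be chosen below; until then $C$ does not depend on them. Put $J=\lfloor\eta N_0\rfloor$, which is large when $\varepsilon_*$ is small, and
$$
 X=\sum_{j=0}^J|f_j|r^j,\qquad Y=\sum_{j=0}^J(j+1)|f_j|r^j,\qquad T=\sum_{j=J+1}^{J+2}|f_j|r^j .
$$
The seminorm $\|\varphi\|=\sum_{j\le J+1}(j+1)|\varphi_j|r^j$ is submultiplicative, and $\|a_i\|\le C$ for $i\le3$. Also $\sum_{j\le J}|(\partial_\xi\varphi)_j|r^j\le\|\varphi\|/r$. Directly from the definitions,
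\begin{gather*}
 \|\xi^2f\|\le3r^2Y,\qquad\|\partial_\xi f\|\le Cr^{-1}J(Y+JT),\\
 \|f\|\le C(Y+JT),\qquad\|f^2\|\le CX(Y+JT).
\end{gather*}
The term $-\partial_\xi(\xi f)$ in (\ref{feq}) contributes $-(j+1)f_j$ to the $j$th coefficient. The function $X$ is locally Lipschitz, and we conclude that for almost every $t$
\begin{equation}\label{Xineq}
 -\frac\kappa g\frac{dX}{dt}\le-Y+CrY+\frac{C(J+h+X)}{r^2w}(Y+JT)+N_0(C\varepsilon_0)^K .
\end{equation}

{\em Closing the inequality.} Suppose that $X\le\eta w$ at some time. Then
$$
 y_t^2|V'(y_t)|\le y_t^2|U'(y_t)|+|f_1-f_0|\le Cw .
$$
By (\ref{harnack}) and (\ref{Ubounds}), $|y^2E'|\le Cw$ on the whole disc $|\xi|<\frac12$. Integrating from the center gives $|f|\le Cw$ there. Hence $|f_j|\le Cw2^j$, and $T\le Cw4^{-J}$.

Now choose $r$ so that the second term on the right of (\ref{Xineq}) is at most $Y/8$. If $\varepsilon_*\le\eta$, then $J+h\le2\eta N_0$, and so $J+h+X\le C\eta w$. Choose $\eta$ so that the coefficient of $Y+JT$ is at most $\frac14$. The contribution of $T$ is at most
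$$
 Cr^{-2}(N_0+X)J4^{-J}\le\tfrac18Y+N_02^{-J}
$$
once $\varepsilon_*$ is small. Finally $2^{-J}\le(C\varepsilon_0)^K$, because $e^{-x}\le(K/x)^K$ for $x>0$. Since $X\le Y$, we have found a number $X_*=N_0(C\varepsilon_0)^K$ such that
\begin{equation}\label{closed}
 \frac{dX}{dt}\ge\frac g{2\kappa}(X-X_*)\qquad\mbox{at almost every time at which }X\le\eta w .
\end{equation}
Decreasing $\varepsilon_*$ once more, we may assume that $X_*\le\frac12\eta w$ for all $t\ge t_0$.

\medskip

{\em Continuation from infinity.} On the disc we have $|yV|\le Cn$ by Proposition \ref{poly}, $|y\tilde U|\le Ch$, and $|yV_0|\le Csb\le C(n+|A|)$. So $X$ is bounded on $[t_0,\infty)$, by a constant depending on the parameters, whereas $w\to\infty$.

Let $t_1\ge t_0$ be the least time such that $X\le\eta w$ on $[t_1,\infty)$. If $X$ exceeded $X_*$ anywhere on this half-line, (\ref{closed}) would make it grow without bound. Thus $X(t_1)\le X_*\le\frac12\eta w(t_1)$. By continuity this forces $t_1=t_0$, and then $|f_0|+|f_1|+|f_2|\le r^{-2}X_*$ at $t_0$.
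\end{proof}

\section{Constant term and the edge limits}

In this section $O(\cdot)$ and $o(\cdot)$ may depend on $\beta$. For $x>0$ let
$$
 \cB_0(x)=\frac\theta2x^2\Big(\log\theta x-\frac32\Big)+\frac{1-\theta}2x(\log\theta x-1)+\frac x2\log2\pi+\omega\log x .
$$
Stirling's formula gives $\cB_0(x+1)-\cB_0(x)=\log\Gamma(1+\theta x)+O(x^{-2})$ for $x\ge1$. So the limit
\begin{equation}\label{Bdef}
 \cB(x)=\lim_{j\to\infty}\Big(\cB_0(x+j)-\sum_{i=0}^{j-1}\log\Gamma(1+\theta(x+i))\Big),\qquad x>-\kappa,
\end{equation}
exists locally uniformly. It solves the difference equation stated in the introduction, and $\cB(x)=\cB_0(x)+O(1/x)$ for $x\ge1$. By telescoping,
\begin{equation}\label{ZB}
 \log\cZ_n=n\gamma\log\theta+\cB(n)+\cB(A)-\cB(n+A)-\cB(0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{hard}]
We start with (ii). Put $s=\lambda/n$ and let $n\uparrow\infty$. From (\ref{rho}), $s\rho\to2\sqrt\lambda$ and $sb=4n+2A+O(1/n)$. Hence $\delta\to\delta_\infty$, $\rho/v\to\sqrt{\delta_\infty}$ and $N\to N_\infty$. Substituting in (\ref{F0})--(\ref{F2}) and (\ref{ZB}), we find
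\begin{align*}
 F_0&=-\theta\lambda+2\gamma\sqrt\lambda+\gamma(n\log n-n)+\frac{\gamma A}2\log\frac n{2\sqrt\lambda}+o(1),\\
 F_1&=\cF_1+\frac{(1-\theta)A}2\log\frac{2n}{\sqrt\lambda}+o(1),\qquad\quad F_2=\cF_2+o(1),\\
 \log\cZ_n&=\cB(A)-\cB(0)-\gamma(n\log n-n)-\frac A2\big(\log2\pi+(\gamma+1-\theta)\log\theta n\big)+o(1).
\end{align*}
These estimates are locally uniform in $(A,\lambda)$. Their sum is
\begin{equation}\label{sumlimit}
 \log{\mathfrak e}(\beta,a)-\theta\lambda+2\gamma\sqrt\lambda-\frac{\gamma(\gamma+1-\theta)}{2\beta}\log\lambda+\cF_1+\cF_2+o(1).
\end{equation}

For the higher terms use the variables $m=s\rho$, $\delta$ and $\tau=1/\rho$. In these variables the dot is
$$
 (1-\tfrac p2)\big(m\partial_m+(1-\delta)\partial_\delta\big)+\tfrac p2\,\tau\partial_\tau,\qquad p=\frac{1-\tau^2}{1-\tau^2+\delta\tau^2},
$$
and $c=m(\delta-y)\sqrt{y(1-\tau^2+\tau^2y)}$. Also $V_1$ is unchanged when $(u,v,\rho)$ is replaced by $(\tau u,\tau v,1)$ in (\ref{V1}). By induction in (\ref{rec}), for $k\ge1$ the function $m^{k-1}V_k$ depends only on $(y,\delta,\tau)$, and is real analytic on $(0,\infty)^2\times(-1,1)$. At $\tau=0$ the recursion runs with the data
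\begin{gather}
 c=m(\delta-y)\sqrt y,\qquad\partial_t=\tfrac12\big(m\partial_m+(1-\delta)\partial_\delta\big),\label{limdata}\\
 S=\log(1+y^{-1/2})+\tfrac14\log y+(\kappa-1)\log(y^{-1/2}+\delta^{-1/2}).\nonumber
\end{gather}
Write $m^{1-k}\phi_k(1-\delta)$ for the resulting value of $V_k(1)$. By (\ref{Vk1}) and (\ref{Ngrow}), dominated convergence applies to (\ref{Fk}). So for $k\ge3$, $F_k(\lambda/n)$ tends to
\begin{equation}\label{cFk}
 \cF_k(\lambda)=-2\gamma\int_{2\sqrt\lambda}^\infty m^{-k}\phi_k(A/m)\,dm .
\end{equation}
Theorem \ref{main} now gives (ii) at continuity points of the law of $\Lambda$ with $N_\infty>ChK$. The remaining $\lambda$ follow by right continuity.

\medskip

For (i), apply Lemma \ref{gevrey} with $\delta_0=1$ and $s_0\sqrt{1+b_0}=1$, and let $b_0\uparrow\infty$. By Vitali's theorem, $\phi_k(z)$ is analytic and bounded by $(Chk)^k$ on $|z|\le\frac15$. Its Taylor coefficients lie in ${\mathbb Q}[\kappa]$, since the recursion with the data (\ref{limdata}) preserves power series in $y-1$ and $\delta-1$ over that ring. With $m=2\sqrt\lambda\ge5|A|$, it follows that
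$$
 \cF_k=\gamma m^{1-k}\sum_{i\ge0}\psi_{k,i}(A/m)^i,\qquad\psi_{k,i}\in{\mathbb Q}[\kappa],\qquad|\psi_{k,i}|\le5^i(Chk)^k .
$$
The explicit formulas show that the same is true for $k=1,2$, with $\psi_{1,0}=0$. Set
\begin{equation}\label{cj}
 {\mathfrak c}_j=2^{-j}\sum_{k=1}^{j+1}\psi_{k,j+1-k}A^{j+1-k}.
\end{equation}
The values $\psi_{1,1}=-\frac18(\kappa-1)$ and $\psi_{2,0}=-\frac18(3\kappa^2-7\kappa+3)$ give ${\mathfrak c}_1$.

Under the hypothesis of (i), with its constant large enough, $|A|\le m/10$ and $m/2\le N_\infty\le m$, and (ii) applies with $K=L+1$. Its error is at most $h|\gamma|(ChL/m)^L$. The terms of $\cF_1+\dots+\cF_L$ with $k-1+i<L$ form the sum in (i). The others add up to at most
$$
 2|\gamma|m^{-L}\sum_{k=1}^L(Chk)^k(5|A|)^{L+1-k}\le h|\gamma|\Big(\frac{C(hL+|A|)}m\Big)^L.
$$
This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{whole}]
Suppose that $N\le N_1$ along a subsequence. We may take $N_1$ so large that Theorem \ref{main} applies with $K=3$ when $N\ge N_1$. We show that $P_n(s)$ is bounded away from zero along a further subsequence, which is a contradiction.

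Suppose first that $A$ is bounded, so that it stays in a compact subset of $(-\kappa,\infty)$. If $n$ is bounded, then so is $s$, and the claim is clear. If $n\to\infty$, fix $\lambda$ with $N_\infty>2N_1$ for all these $A$. Eventually $s\le\lambda/n$, by monotonicity of $N$, and $\log P_n(\lambda/n)$ is bounded by Theorem \ref{main} and (\ref{sumlimit}).

It remains to treat $A\ge1$. Increase $s$ until $N=N_1$, which only decreases $P_n(s)$. Now $N=s\delta^2v$ and $v\ge\rho$, so
$$
 F_2=\omega\log N+\omega\,\Xi+O(1),\qquad\Xi=\log\frac{sb^2}{16n^2\rho}.
$$
By Theorem \ref{main} it suffices to bound $\Psi=\log\cZ_n+F_0+F_1+\omega\,\Xi$. We do this first at $s_c$, and then bound the change from $s_c$ to $s$.

Put $\tilde n=n+A$. As $s\downarrow s_c$ we have $\rho\to(\sqrt{\tilde n}+\sqrt n)/(\sqrt{\tilde n}-\sqrt n)$ and $\delta\to0$, and
\begin{align*}
 F_0&\to\tfrac12\theta\big(\tilde n^2\log\tilde n-n^2\log n-A^2\log A-3nA\big),\\
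 F_1&\to\tfrac12(1-\theta)\big(\tilde n\log\tilde n-n\log n-A\log A\big),\qquad\Xi\to\log\frac{\tilde n}{nA}.
\end{align*}
So $F_0+F_1+\omega\,\Xi$ tends to exactly $\cB_0(\tilde n)-\cB_0(n)-\cB_0(A)-n\gamma\log\theta$. By (\ref{ZB}),
$$
 \Psi(s_c+)=-\cB(0)+O(1/n+1/A)=O(1).
$$

For $s>s_c$, (\ref{dF0}) and (\ref{dF1}) give $\dot F_0=O(N^2/\delta)$ and $\dot F_1=O(N/\delta)$. By (\ref{flow}), $|\dot\Xi|\le2(1+b)/(b+\delta)$. We claim that this is at most $CN^{2/3}/\delta$, or equivalently that
$$
 (1+b)^3\le Cs^2(b+\delta)^4 .
$$
For $b\ge1$ this holds because $s^2(1+b)\ge A^2\ge1$. For $b\le1$ it holds because $s(b+\delta)^2\ge4n$, by (\ref{nA}). Since $1/\delta\le2\dot N/N$, we conclude that
$$
 \dot\Psi=O\big((N+1+N^{-1/3})\dot N\big).
$$
Integrating over $0<N\le N_1$ shows that $\Psi$ is bounded uniformly in $n$ and $A\ge1$, as required.

Hence $N\to\infty$, and the asymptotic formula is Theorem \ref{main} with $K=3$.
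\end{proof}

\end{document}
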